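\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\slzti}{SL_2({\mathbb Z}[t,t^{-1}])}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Explicit cocycles and the homology of $\slzti$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Knudson's theorem that $H_2(\slzti;\zz)$ is not finitely generated. The argument shows that $H_k(\slzti;\zz)$ has infinite rank for every $k\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Krsti\'c and McCool \cite{krstic} proved that $\slzti$ has no finite presentation. Bux and Wortman \cite{bux} showed that it is not even of type $\mathrm{FP}_2$, and asked whether its second homology is finitely generated. Knudson \cite{knudson} showed that it is not. The purpose of this note is to prove his theorem, in the following form, by a direct computation.

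\medskip

\noindent {\bf Theorem \ref{main}}. {\em The abelian group $H_2(\slzti;\zz)$ has infinite rank. In particular, it is not finitely generated.}

\medskip

Knudson also conjectured that the homology fails to be finitely generated in every positive degree. Our proof carries over to all degrees $k\ge 2$ (Theorem \ref{higher}); we have not found the cases $k\ge 3$ in the literature.

We know of two earlier proofs in degree two. Knudson's uses amalgamated free products, reduction modulo $2$, and a series of spectral sequence calculations. The second, which gives infinite rank, is due to Cobb \cite{cobb} and follows methods of Cesa--Kelly \cite{cesa} and Wortman \cite{wortman}. She finds disjoint horoballs in a product of Bruhat--Tits trees, constructs a map from a classifying space to this product, and sums local cocycles over the cosets of the unipotent subgroup. The proof below needs only Laurent expansions of rational functions and the definition of group homology.

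Here is the idea. The group $G=\slzti$ acts by fractional linear transformations on $\cc(t)\setminus\rr(t)$. Pairing the expansion of one rational function at $0$ with the expansion of another at $\infty$ gives bilinear forms $\beta_n$ on $\cc(t)$. The cocycle $\beta_n(y-x,z-y)$ is invariant under the upper triangular subgroup $B$, and we make it $G$-invariant by forming the Eisenstein-type series
$$\Phi_n(x,y,z)=\sum_{B\gamma\in B\backslash G}\beta_n(\gamma y-\gamma x,\ \gamma z-\gamma y).$$
This series has finitely many nonzero terms, and on cycles made from commuting upper unipotent matrices only the identity coset contributes.

The plan of summing over cosets is taken from \cite{cobb,cesa,wortman}. Cobb's local cocycle is also a product of two coefficients, and Proposition \ref{cosets} below plays the part of her disjoint horoballs. The two valuations are those used in \cite{bux}, and cycles of the kind we use appear in \cite{knudson}. What is new is the closed formula for a $B$-invariant cocycle, which makes the trees and the classifying space unnecessary. No result of these papers is used in the proof.

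\section{Fractional Linear Transformations}\label{fractional}

Put $R=\zz[t,t^{-1}]$ and $G=SL_2(R)$, and let $B\subset G$ be the upper triangular subgroup. Each $f\in\cc(t)$ has Laurent expansions
$$\sum_{p\ge p_0} f^+_p\,t^p\quad\text{at } t=0,\qquad\qquad \sum_{p\le p_\infty} f^-_p\,t^p\quad\text{at } t=\infty.$$
For $f\neq 0$, take $f^+_{p_0}$ and $f^-_{p_\infty}$ nonzero and set $|f|_0=2^{-p_0}$ and $|f|_\infty=2^{p_\infty}$. These are the usual ultrametric absolute values at $0$ and $\infty$. A formula containing $|\cdot|$ without a subscript holds for both. The two expansions of a Laurent polynomial coincide, so
\begin{equation}\label{product}
|c|_0\,|c|_\infty\ge 1\qquad (0\neq c\in R).
\end{equation}
Since $\cc(t)=\rr(t)\oplus i\,\rr(t)$, each $x\in\cc(t)$ has an imaginary part $\im x\in\rr(t)$. It is computed coefficientwise in either expansion, so $|x|\ge|\im x|$. Applied to $cx+d$, this gives
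\begin{equation}\label{imag}
|cx+d|\ge |c|\,|\im x|\qquad (c,d\in R).
\end{equation}

The group $G$ acts on $\hh=\cc(t)\setminus\rr(t)$ by $\gamma x=(ax+b)/(cx+d)$, where $\gamma=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$. Writing $j_\gamma(x)=cx+d$, we have the familiar identity
\begin{equation}\label{diff}
\gamma y-\gamma x=\frac{y-x}{j_\gamma(x)\,j_\gamma(y)}.
\end{equation}
The units of $R$ are the elements $\pm t^r$, so $B$ acts by maps $x\mapsto t^{2r}x+f$ with $f\in R$. As $|t|_0|t|_\infty=1$, these maps preserve the quantity
$$h(x,y,z)=|y-x|_0\,|z-y|_\infty.$$

\begin{proposition}\label{cosets}
Given $x,y,z\in\hh$, let $S$ be the set of cosets $B\gamma\in B\backslash G$ such that $h(\gamma x,\gamma y,\gamma z)>1$.
\begin{enumerate}
\item[(a)] The set $S$ is finite.
\item[(b)] If $x,y,z\in i+R$, then $S\subseteq\{B\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
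(a) By \eqref{imag},
$$\left|\frac{j_\gamma(x)}{j_\gamma(y)}\right|=\left|1+\frac{c(x-y)}{cy+d}\right|\le\max\left(1,\frac{|x-y|}{|\im y|}\right).$$
Exchanging $x$ and $y$ gives a positive lower bound, also independent of $\gamma$. The same applies with $z$ in place of $x$. Hence the pair of powers of $2$
$$\rho(\gamma)=\bigl(\,|j_\gamma(x)/j_\gamma(y)|_0,\ |j_\gamma(z)/j_\gamma(y)|_\infty\bigr)$$
takes finitely many values on $G$. It therefore suffices to show that if $B\gamma,B\gamma'\in S$ and $\rho(\gamma)=\rho(\gamma')$, then $B\gamma=B\gamma'$.

Let $\delta\in R$ be the lower left entry of $\gamma\gamma'^{-1}$, so that $\delta=cd'-c'd$ and
$$\delta\,(y-x)=j_\gamma(y)j_{\gamma'}(x)-j_\gamma(x)j_{\gamma'}(y).$$
The two products on the right have the same absolute value at $0$, because $\rho(\gamma)=\rho(\gamma')$. Thus $|\delta(y-x)|_0$ is at most each of them, and its square is at most their product. By \eqref{diff}, this says that
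$$|\delta|_0^2\ |\gamma y-\gamma x|_0\ |\gamma' y-\gamma' x|_0\le 1.$$
In the same way,
$$|\delta|_\infty^2\ |\gamma z-\gamma y|_\infty\ |\gamma' z-\gamma' y|_\infty\le 1.$$
Multiplying these inequalities and using $B\gamma,B\gamma'\in S$, we get $|\delta|_0|\delta|_\infty<1$. By \eqref{product}, $\delta=0$; that is, $\gamma\gamma'^{-1}\in B$.

(b) Let $\gamma\notin B$, so that $c\ne0$. For $w\in i+R$, inequality \eqref{imag} gives
$$\left|\gamma w-\frac ac\right|=\frac1{|c|\,|cw+d|}\le|c|^{-2}.$$
The ultrametric inequality and \eqref{product} now yield $h(\gamma x,\gamma y,\gamma z)\le |c|_0^{-2}|c|_\infty^{-2}\le 1$.
\end{proof}

\section{Homology}\label{homology}

We compute homology with the bar complex \cite[II.3]{brown}, in which
\begin{align*}
\partial[g_1|g_2]&=[g_2]-[g_1g_2]+[g_1],\\
\partial[g_1|g_2|g_3]&=[g_2|g_3]-[g_1g_2|g_3]+[g_1|g_2g_3]-[g_1|g_2].
\end{align*}
The matrices $e_m=\left(\begin{smallmatrix}1&t^m\\0&1\end{smallmatrix}\right)$ commute, so each $\zeta_m=[e_0|e_m]-[e_m|e_0]$ is a cycle.

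\begin{theorem}\label{main}
The classes of $\zeta_1,\zeta_2,\dots$ are linearly independent. Thus $H_2(\slzti;\zz)$ has infinite rank and is not finitely generated.
\end{theorem}

Groups of type $\mathrm{FP}_2$ have finitely generated second homology, so we recover the results of \cite{krstic} and \cite{bux} quoted above.

\begin{cor}
$\slzti$ is neither of type $\mathrm{FP}_2$ nor finitely presented.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge1$ and $f,g\in\cc(t)$, define
$$\beta_n(f,g)=\sum_{p\in\zz} f^+_p\,g^-_{p+n}.$$
A nonzero term requires $2^{-p}\le|f|_0$ and $2^{p+n}\le|g|_\infty$. So the sum is finite, and it vanishes unless $|f|_0|g|_\infty>1$. Clearly $\beta_n$ is bilinear and $\beta_n(tf,tg)=\beta_n(f,g)$. It follows that the function
$$\varphi_n(x,y,z)=\beta_n(y-x,\,z-y)$$
on $\hh^3$ is $B$-invariant, vanishes unless $h(x,y,z)>1$, and satisfies
\begin{equation}\label{cocycle}
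\varphi_n(x,y,z)-\varphi_n(w,y,z)+\varphi_n(w,x,z)-\varphi_n(w,x,y)=0.
\end{equation}
Indeed, if $f,g,u$ are the successive differences of $w,x,y,z$, the left side is $\beta_n(g,u)-\beta_n(f+g,u)+\beta_n(f,g+u)-\beta_n(f,g)$.

By Proposition \ref{cosets}(a), the sum
$$\Phi_n(x,y,z)=\sum_{B\gamma\in B\backslash G}\varphi_n(\gamma x,\gamma y,\gamma z)$$
has finitely many nonzero terms. The function $\Phi_n$ satisfies \eqref{cocycle} because each summand does, and it is $G$-invariant because right multiplication permutes the cosets. These two facts, applied to the points $i$, $g_1i$, $g_1g_2i$, $g_1g_2g_3i$, show that
$$[g_1|g_2]\longmapsto\Phi_n(i,\ g_1i,\ g_1g_2i)$$
vanishes on $\partial[g_1|g_2|g_3]$. It therefore induces a homomorphism $\kappa_n\colon H_2(G;\zz)\to\cc$.

By Proposition \ref{cosets}(b), $\Phi_n=\varphi_n$ on triples in $i+R$. Since $e_mx=x+t^m$, we obtain for $m,n\ge1$
$$\kappa_n(\zeta_m)=\beta_n(1,t^m)-\beta_n(t^m,1)=\begin{cases}1&m=n,\\0&m\ne n.\end{cases}$$
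Hence the classes of the $\zeta_m$ are linearly independent.
\end{proof}

\section{Remarks}\label{remarks}

Replacing the bilinear forms by multilinear ones proves the conjecture in \cite[\S4]{knudson} in all degrees but the first.

\begin{theorem}\label{higher}
For every $k\ge2$, the group $H_k(\slzti;\zz)$ has infinite rank.
\end{theorem}

\begin{proof}
Let $\mathbf n$ and $\mathbf m$ range over the strictly increasing $k$-tuples of integers with first entry $0$. Set
\begin{align*}
\beta_{\mathbf n}(f_1,\dots,f_k)&=\sum_{p\in\zz}(f_1)^+_p\,(f_2)^-_{p+n_2}\cdots(f_k)^-_{p+n_k},\\
\varphi_{\mathbf n}(x_0,\dots,x_k)&=\beta_{\mathbf n}(x_1-x_0,\dots,x_k-x_{k-1}).
\end{align*}
As before, $\varphi_{\mathbf n}$ is $B$-invariant and vanishes unless $h(x_0,x_1,x_2)>1$. To see that it is a cocycle, take points $x_0,\dots,x_{k+1}$, and let $b_r$ be the value of $\beta_{\mathbf n}$ on their successive differences with the $r$th difference omitted. Put $b_0=b_{k+2}=0$. By multilinearity, the value of $\varphi_{\mathbf n}$ on the points other than $x_r$ is $b_r+b_{r+1}$, and the alternating sum of these values is zero.

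By Proposition \ref{cosets}, summing over $B\backslash G$ gives a $G$-invariant cocycle $\Phi_{\mathbf n}$ that agrees with $\varphi_{\mathbf n}$ on tuples in $i+R$. So $[g_1|\cdots|g_k]\mapsto\Phi_{\mathbf n}(i,g_1i,\dots,g_1\cdots g_ki)$ induces a homomorphism $\kappa_{\mathbf n}\colon H_k(G;\zz)\to\cc$. Since the $e_m$ commute, the chain
$$\zeta_{\mathbf m}=\sum_{\sigma\in S_k}\sgn(\sigma)\,[e_{m_{\sigma(1)}}|\cdots|e_{m_{\sigma(k)}}]$$
is a cycle, and
$$\kappa_{\mathbf n}(\zeta_{\mathbf m})=\sum_{\sigma\in S_k}\sgn(\sigma)\,\beta_{\mathbf n}(t^{m_{\sigma(1)}},\dots,t^{m_{\sigma(k)}}).$$
The term indexed by $\sigma$ vanishes unless $m_{\sigma(r)}-m_{\sigma(1)}=n_r$ for all $r$, which forces $\sigma=1$ and $\mathbf m=\mathbf n$. Thus $\kappa_{\mathbf n}(\zeta_{\mathbf m})$ is $1$ if $\mathbf m=\mathbf n$ and $0$ otherwise, and the classes of the $\zeta_{\mathbf m}$ are linearly independent.
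\end{proof}

The construction needs one argument for each of the two places $0$ and $\infty$, so it says nothing about $H_1$. In that degree the conjecture appears to be false. Abramenko \cite{abramenko} has announced joint work with Bux showing that $\slzti$ is generated by elementary matrices. The group would then be generated by $e_0$, $e_1$, their transposes, and $\operatorname{diag}(t,t^{-1})$, and its first homology would be finitely generated.

\end{document}
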